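\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Exact limits on macroscopic coherence in the lossy phase-covariant cloning of a single photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the coherence of a single-photon qubit survives high-gain phase-covariant cloning followed by loss. Gain, loss, injection probability and input noise combine into one effective visibility $\cV$. The multiphoton field is entangled with the trigger photon exactly when $\cV>1/3$, can be steered by two-outcome measurements exactly when $\cV>1/2$, and violates the CHSH inequality after filtering exactly when $\cV>1/\sqrt2$. We find the optimal fidelity of all probabilistic filters. For ideal injection it is unity at every gain and every nonzero transmission, a limit approached with vanishing success probability. We also give a heterodyne test that certifies the entanglement of bright pulses without photon-number resolution. The number of runs is linear in the number of clones, and we prove this scaling optimal.
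\end{abstract}

\maketitle

Quantum cloning spreads the state of one qubit over many carriers \cite{Scar05}. It therefore offers a controlled way to ask how much quantum coherence a large system can inherit from a small one, and how much is left once part of the large system is lost \cite{DeMa98,DeMa12}.

In optics this question has been studied with the quantum-injected parametric amplifier. Nagali \textit{et al.}\ \cite{Naga07} amplified one photon of an entangled pair to about 4000 photons and observed interference fringes. By discarding pulses with a small intensity difference they raised the fidelity above the classical value $3/4$, and they suggested Bell tests with such states. An entanglement test followed \cite{DeMa08}. It was then shown that this selection, which depends on the analysis basis, allows separable states to pass as well \cite{Seka09,Seka10,Poma11}.

Several criteria avoid this defect. A Stokes-operator witness works at any loss, but by a margin of at most two photons \cite{Simo03,Seka09,Seka10}. A study of coarse-grained counting concluded that single-photon resolution is essential, and left quadrature measurements open \cite{Raei11}. Projection onto the one-photon component retains entanglement, though very little at high loss \cite{Spag10}. Parity tests \cite{Spag11} and inversion of the cloner \cite{Raei12} tolerate only a small number of lost photons. Preselection has been explored as a route to Bell tests \cite{Stob11}. Each of these works analyzes particular measurements.

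Here we optimize over all operations on the amplified field. We show that the lossy output is a locally filtered, rotationally invariant state. From this we obtain the best filtered fidelity, Eq.~(\ref{fid}), and the exact thresholds for entanglement, steering and Clauser-Horne-Shimony-Holt (CHSH) violation, Eqs.~(\ref{ent})--(\ref{chsh}). We then determine the number of runs that a conclusive test requires, Eqs.~(\ref{upper})--(\ref{lowloc}). All results are theoretical.

We consider the configuration of Ref.~\cite{Naga07}. A trigger qubit shares the state $(1-v\,\vec\sigma\cdot\vec\sigma)/4$ with a second photon. This is a singlet whose visibility $v\in[0,1]$ is reduced by white noise. With probability $p>0$ the second photon enters the amplifier, and otherwise the vacuum does. The amplifier applies $U=\exp[g(a_H^\dagger a_V^\dagger-a_Ha_V)]$ with $g>0$. Both polarizations then cross a loss channel $\mathcal L$ of transmission $0<\eta<1$. We call $\rho$ the final state of trigger and field. With $\bar m=\sinh^2g$, an injected photon yields $M=4\bar m+1$ clones on average. We define
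\begin{equation}
\ell=(1-\eta)\bar m,\quad \mu=\frac{1-p}{p}\,\ell,\quad
\cV=\frac{v}{1+2\mu}.
\label{par}
\end{equation}

Let us first put $\rho$ in a convenient form. The amplified photons $\ket{\Phi^i}=Ua_i^\dagger\ket0$ are, as is well known, photon-subtracted squeezed vacua:
\begin{equation}
\ket{\Phi^H}=\frac{a_VU\ket0}{\sqrt{\bar m}},\qquad
\ket{\Phi^V}=\frac{a_HU\ket0}{\sqrt{\bar m}}.
\label{sub}
\end{equation}
Subtraction commutes with loss up to a factor: $\mathcal L(a_iXa_j^\dagger)=\eta^{-1}a_i\mathcal L(X)a_j^\dagger$. Everything is thus determined by the Gaussian state $\tau=\mathcal L(U\ket0\bra0U^\dagger)$, which has $\langle a_i^\dagger a_i\rangle=\eta\bar m$ and $\langle a_Ha_V\rangle=\eta\sqrt{\bar m(\bar m+1)}$. This state is thermal in the modes $b$ defined by $a_{H,V}=b_{H,V}\cosh r+b_{V,H}^\dagger\sinh r$:
\begin{equation}
\tau=(1-q)^2q^{\,b_H^\dagger b_H+b_V^\dagger b_V},\qquad q=\frac{\bar n}{\bar n+1}.
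\end{equation}
Matching the moments gives $\bar n(\bar n+1)=\eta\ell$ and $\bar n+(2\bar n+1)\sinh^2r=\eta\bar m$. It follows that
\[
\frac{\sinh^2r}{q}-q\cosh^2r
=\frac{(2\bar n+1)\sinh^2r-\bar n^2}{\bar n(\bar n+1)}=\frac{\eta}{1-\eta}.
\]
This is positive, so $t=q\coth r<1$, and
\begin{equation}
c_{H,V}=(b_{H,V}+t\,b_{V,H}^\dagger)/\sqrt{1-t^2}
\end{equation}
are two independent bosonic modes. From $b\tau^{1/2}=q^{1/2}\tau^{1/2}b$ and $b^\dagger\tau^{1/2}=q^{-1/2}\tau^{1/2}b^\dagger$ we obtain
\begin{equation}
a_{V,H}\,\tau^{1/2}=\sqrt{\frac{\eta}{1-\eta}}\;\tau^{1/2}c_{H,V}^\dagger .
\label{key}
\end{equation}
Equations (\ref{sub}) and (\ref{key}) give $\mathcal L(\ket{\Phi^i}\bra{\Phi^j})=\tau^{1/2}c_i^\dagger c_j\tau^{1/2}/\ell$. Let $\vec S=\sum_{ij}\vec\sigma_{ij}c_i^\dagger c_j$, and let $\Pi_n$ project onto $n$ quanta in the $c$ modes. Then
\begin{equation}
\begin{aligned}
\rho&=\frac{p}{4\ell}\sum_{n=0}^\infty\tau^{1/2}R_n\tau^{1/2},\\
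R_n&=(n+2\mu-v\,\vec\sigma\cdot\vec S)\,\Pi_n .
\end{aligned}
\label{form}
\end{equation}
In sector $n\ge1$ the operator $\vec S/2$ is a spin $n/2$, and $\vec\sigma\cdot\vec S$ has eigenvalues $n$ and $-(n+2)$. All terms are therefore positive, and the sum converges in trace norm.

The operator $R_1$ is proportional to a two-qubit Werner state \cite{Wern89} of visibility $\cV$. Its noise has a simple origin. By Eq.~(\ref{sub}), an amplified vacuum that loses one photon is identical to an amplified photon of random polarization that loses none. These events have relative weights $2(1-p)\ell$ and $p$.

We now ask how well the qubit can be extracted from the field. By a \textit{filter} we mean any probabilistic quantum operation on the field whose success is announced before the analysis basis is chosen. Suppose its output is a qubit, and let $V_k=-\langle\sigma_k\otimes\sigma_k\rangle$ in the heralded state. The mean fidelity with the qubit announced by the trigger is $F_{\rm eq}=\frac12+\frac14(V_x+V_y)$ on the equator, and $F_{\rm all}=\frac12+\frac16(V_x+V_y+V_z)$ on the whole Bloch sphere. We shall prove that, over all filters,
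\begin{equation}
\begin{aligned}
\sup F_{\rm eq}&=\tfrac12\left(1+\max\{\cV,v/2\}\right),\\
\sup F_{\rm all}&=\tfrac12\left(1+\max\{\cV,v/3\}\right).
\end{aligned}
\label{fid}
\end{equation}

For the upper bound, take one Kraus operator $A$ of the filter and one sector $n$, and put $G=A\tau^{1/2}\Pi_n$. Up to a common constant, this term contributes $(n+2\mu)\tr G^\dagger G$ to the success probability and $v\tr(G^\dagger\sigma_kGS_k)$ to the unnormalized $V_k$. The last trace is the expectation of $\sigma_k\otimes S_k^T$ in the vector formed by the entries of $G$. Conjugation by $\sigma_y$ turns these three operators into $-\sigma_k\otimes S_k$. The largest eigenvalue of $-\vec\sigma\cdot\vec S$ is $n+2$. The nonzero eigenvalues of
\[
\sigma_xS_x+\sigma_yS_y=2(\ket H\bra V c_V^\dagger c_H+{\rm h.c.})
\]
are $\pm2\sqrt{j(n+1-j)}$ with $1\le j\le n$, of modulus at most $n+1$. The sector $n=0$ carries no correlation. Hence $V_x+V_y\le\sup_{n\ge1}v(n+1)/(n+2\mu)$ and $V_x+V_y+V_z\le\sup_{n\ge1}v(n+2)/(n+2\mu)$. Both ratios are monotonic in $n$, and their values at $n=1$ and $n\to\infty$ give the right-hand sides of Eq.~(\ref{fid}).

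To approach the bound, let $\ket{\gamma_H}$ be a normalized finite combination of the Fock states $\ket{k+1,k}_b$, and let $\ket{\gamma_V}$ be its image under $H\leftrightarrow V$. The operator
\begin{equation}
A\propto\left(\ket H\bra{\gamma_H}+\ket V\bra{\gamma_V}\right)\tau^{-1/2}
\label{filter}
\end{equation}
involves finitely many eigenvectors of $\tau$. It is thus bounded, and it is a filter once scaled to unit norm. The difference between the $H$ and $V$ occupations is the same operator for the $b$ and $c$ modes. We can therefore write $\ket{\gamma_H}=\sum_kd_k\ket{k+1,k}_c$ and $\ket{\gamma_V}=\sum_kd_k\ket{k,k+1}_c$. With $\xi=\|c_V\gamma_H\|^2=\sum_kk|d_k|^2$ we have $\bra{\gamma_H}c_H^\dagger c_V\ket{\gamma_V}=1+\xi$. By Eq.~(\ref{form}), the heralded state is $(1-\sum_kV_k\sigma_k\otimes\sigma_k)/4$ with
\begin{equation}
V_x=V_y=\frac{v(1+\xi)}{1+2\xi+2\mu},\quad V_z=\frac{v}{1+2\xi+2\mu}.
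\label{her}
\end{equation}
Taking $\ket{\gamma_H}=\ket{k+1,k}_b$ with $k\to\infty$ sends $\xi\to\infty$, which gives the values $v/2$ and $v/3$ in Eq.~(\ref{fid}). For the value $\cV$ we take
\[
\ket{\gamma_H}=Z_K(t)^{-1/2}\sum_{k=0}^{K-1}(-t)^k\sqrt{k+1}\,\ket{k+1,k}_b ,
\]
where $Z_K(t)=\sum_{k=0}^{K-1}(k+1)t^{2k}$. Under $b_V+tb_H^\dagger$ all terms but the last cancel, so that
\begin{equation}
\xi=\frac{K(K+1)\,t^{2K}}{(1-t^2)Z_K(t)}\longrightarrow0\qquad(K\to\infty).
\label{xi}
\end{equation}
The heralded state tends to the Werner state of visibility $\cV$, and Eq.~(\ref{fid}) is proved.

For ideal injection ($p=v=1$) the whole qubit, and not only its equatorial phase, can thus be recovered with fidelity arbitrarily close to one, at any gain and any loss. For comparison, the one-photon projection of Ref.~\cite{Spag10} gives $V_x=(1+t_0^2)/(1+3t_0^2)$ with $t_0=(1-\eta)\tanh g$. At the values $g=4.34$ and $\eta=1.6\%$ of Ref.~\cite{Naga07}, that is $F_{\rm eq}=0.752$. The improvement is paid for in the success probability,
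\[
P_K=\frac p\ell\,q(1-q)^2(1+2\xi+2\mu)\frac{Z_K(t)}{Z_K(\coth r)},
\]
which decays exponentially in $K$ and is far too small for practical use at such high loss.

The same decomposition settles the nature of the correlations. We shall show that
\begin{align}
\rho\ \text{is entangled}&\iff\cV>1/3,\label{ent}\\
\rho\ \text{is steerable}&\iff\cV>1/2,\label{steer}\\
\sup{\rm CHSH}&=\max\{2,\,2\sqrt2\,\cV\}.\label{chsh}
\end{align}
Here ``steerable'' means that the field states prepared by two-outcome measurements on the trigger have no local-hidden-state (LHS) model \cite{Wise07}. The supremum runs over all filters, with any output space, and all subsequent measurements, as in tests of hidden nonlocality \cite{Pope95}. For $v=1$, entanglement above the threshold (\ref{ent}) was found in Ref.~\cite{Spag10}, and the converse could also be deduced from the theory of Gaussian channels \cite{Hole08}.

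One direction follows from Eqs.~(\ref{her}) and (\ref{xi}). Filters preserve separability and LHS models. For two qubits these imply, respectively, $V_x+V_y+V_z\le1$ and $V_x+V_y+V_z\le3/2$. The second bound holds because $|\vec a\cdot\vec u|$ averages to at most $1/2$ over directions $\vec a$, for any Bloch vector $\vec u$. Our filter brings the sum arbitrarily close to $3\cV$, and the CHSH value arbitrarily close to $2\sqrt2\,\cV$.

For the converse we treat each $R_n$ separately, since conjugation by $\tau^{1/2}$ and summation preserve both kinds of model. The term $R_0$ is a product. For $j=1,2$ we have
\begin{equation}
\cV\le\frac1{j+1}\ \Longrightarrow\ v(n+j)\le n+2\mu\quad(n\ge1),
\label{ind}
\end{equation}
because the hypothesis is the case $n=1$ and $v\le1$.

Let $d\vec u$ be the normalized measure on the sphere, and let $P_{\vec u}$ project onto $n$ quanta all polarized along $\vec u$. Then $(n+1)\int P_{\vec u}\,d\vec u=\Pi_n$ and $(n+1)(n+2)\int\vec uP_{\vec u}\,d\vec u=\vec S\Pi_n$, so that
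\[
R_n=(n+1)\!\int\!\left[n+2\mu-v(n+2)\,\vec u\cdot\vec\sigma\right]\otimes P_{\vec u}\,d\vec u .
\]
By Eq.~(\ref{ind}) the bracket is positive for $\cV\le1/3$, in agreement with the known separability range of rotationally invariant states \cite{Schl03}. This proves Eq.~(\ref{ent}).

An outcome $s=\pm1$ of $\vec a\cdot\vec\sigma$ on the trigger turns $R_n$ into $R_{s|\vec a}=(n+2\mu-sv\,\vec a\cdot\vec S)\Pi_n$. Adapting the hemisphere model of Kochen and Specker \cite{Koch67}, we take as hidden states the positive parts $G_{\vec u}$ of the operators $\vec u\cdot\vec S\,\Pi_n$. These operators have eigenvalues $n,n-2,\dots,-n$, of which the positive ones sum to at most $(n+1)^2/4$. Schur's lemma then gives $\int G_{\vec u}\,d\vec u=\lambda_n\Pi_n$ with $\lambda_n\le(n+1)/4$. Since $G_{\vec u}-G_{-\vec u}=\vec u\cdot\vec S\,\Pi_n$, we also have $\int\sgn(\vec a\cdot\vec u)G_{\vec u}\,d\vec u=\vec a\cdot\vec S\,\Pi_n/4$. Therefore
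\begin{align*}
R_{s|\vec a}={}&4v\int\left[1-s\sgn(\vec a\cdot\vec u)\right]G_{\vec u}\,d\vec u\\
&+(n+2\mu-4v\lambda_n)\,\Pi_n .
\end{align*}
By Eq.~(\ref{ind}) the last coefficient is nonnegative for $\cV\le1/2$, so this is an LHS model. Every two-outcome qubit measurement is a mixture of projective and deterministic ones, and Eq.~(\ref{steer}) follows.

For two settings $\vec a,\vec a'$ and $n\ge2$, we regard sector $n$ as the symmetric subspace of $n$ qubits and use the extension argument of Ref.~\cite{Terh03}. With $w=vn/(n+2\mu)\le1$, the four operators
\[
\tfrac12(n+2\mu)\,\Pi_n(1-sw\,\vec a\cdot\vec\sigma^{(1)})(1-s'w\,\vec a'\cdot\vec\sigma^{(2)})\Pi_n
\]
are positive. Their sums over $s'$ and over $s$ are $R_{s|\vec a}$ and $R_{s'|\vec a'}$. These sectors thus have an LHS model for the two settings, and their CHSH value is at most 2 after any filter. The term $R_1$ is a singlet whose trigger is depolarized by the factor $\cV$, and this depolarization commutes with the filter. By Tsirelson's bound \cite{Tsir80} its CHSH value is at most $2\sqrt2\,\cV$, or at most 2 if one trigger setting is deterministic. The heralded state is a mixture of these terms, which proves Eq.~(\ref{chsh}).

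Equation (\ref{fid}) shows that a filter can beat the classical fidelity $3/4$ if and only if $\cV>1/2$. The values $g=4.34$, $\eta=1.6\%$ and $p=0.40$ of Ref.~\cite{Naga07} give $\ell\simeq1450$ and $\cV\simeq2.3\times10^{-4}\,v$. Within this model the detected field of that experiment is separable from the trigger, so no treatment of the data could have shown otherwise. The obstacle is the injection: the state is separable whenever $1-p\ge1/(1+\ell)$.

Let us turn to a test that uses ordinary bright pulses when the injection is good enough. The witness of Ref.~\cite{Seka09} can be written as $W=(N+\vec\sigma\cdot\vec J)/2$, where $N$ and $\vec J$ are the photon number and Stokes operators of the $a$ modes. For a trigger polarization $u$ one has $\bra uW\ket u=a_u^\dagger a_u\ge0$. If the terms of $W$ are averaged separately, fluctuations of order $\eta M$ must be brought below a margin of order $\eta$, which takes of order $M^2$ runs.

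We propose instead to heterodyne both polarizations. The outcome $(\alpha_H,\alpha_V)$ defines an intensity $I=|\alpha_H|^2+|\alpha_V|^2$, which resolves the photon number only to about $\sqrt I$. It also defines a polarization $(\alpha_H\ket H+\alpha_V\ket V)/\sqrt I$. The trigger, delayed in the meantime, is then analyzed in the corresponding basis. We set $x=1$ if it is found in that polarization and $x=0$ otherwise. Both detectors are trusted. The run receives the score
\begin{equation}
y=xI\,[h(I)-h'(I)]-h(I),
\label{score}
\end{equation}
where the window $h\ge0$ is continuous, piecewise smooth and compactly supported.

To find the mean score, let $f_n(I)=I^{n-1}e^{-I}/(n-1)!$ and $\bar h(n)=\int hf_{n+2}\,dI$. If the trigger is in $\ket u$, the mean of $xI$ at fixed $\alpha$ is $|\alpha_u|^2$. The resulting field observable is invariant under phase shifts of the modes $u$ and $u_\perp$, and so is diagonal in their Fock basis. On $\ket{k,n-k}$ its value is
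\[
(k+1)\int(h-h')f_{n+3}\,dI-\int hf_{n+2}\,dI=k\,\bar h(n),
\]
where we integrated by parts using $f_{n+3}+f_{n+3}'=f_{n+2}$. By linearity, for every state,
\begin{equation}
\E\,y=\langle\bar h(N)W\rangle ,\qquad \E\,(xI)=1+\langle W\rangle ,
\label{mean}
\end{equation}
the second identity being the case $h=1$ of the same calculation. Separable states thus have $\E\,y\ge0$ for every window. In contrast with the selection of Ref.~\cite{Naga07}, this weighting of the data cannot simulate entanglement.

Consider now the ideal state $\rho_{\rm id}$, with $p=v=1$. Before the loss, its component with $2k+1$ photons is $(\ket H\ket{k,k+1}-\ket V\ket{k+1,k})/\sqrt2$, on which $\langle W\rangle=k-(k+1)=-1$. This component has probability $(k+1)\tanh^{2k}g/\cosh^4g$, so $k$ has mean $2\bar m$ and variance $2\bar m(\bar m+1)$. A given photon survives with probability $\eta$, and the number $j$ of other survivors is binomial with parameters $(2k,\eta)$. The loss therefore maps $\bar h(N)a_u^\dagger a_u$ to $\eta\,\E[\bar h(1+j)]\,a_u^\dagger a_u$ in this sector, for every $u$. It follows that $\langle W\rangle=-\eta$ and
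\[
\E\,y=-\eta\,\E\,h(I^*),
\]
where $I^*$ has density $f_{j+3}$ given $j$. Its mean is $\Lambda=3+4\eta\bar m$, and its variance is $3+4\eta(2+\eta)\bar m+8\eta^2\bar m^2\le\Lambda^2/2$. We choose
\[
h(I)=\max\left\{0,\,1-\tfrac43(I/\Lambda-1)^2\right\},
\]
which ignores all pulses with $I<\Lambda/8$ and gives $\E\,h(I^*)\ge1/3$.

From here on we assume bright pulses, $\Lambda\ge50$. We allow imperfections $\epsilon=1-pv\le1/(10M)$; by Eq.~(\ref{ent}), the order $1/M$ is the most that any test can tolerate in $1-p$ at fixed $\eta$. The state $\rho$ is a mixture of $\rho_{\rm id}$, with weight $1-\epsilon$, and of a product state with an unpolarized trigger and $\langle N\rangle\le\eta M$. Equation (\ref{mean}) then gives
\[
\E\,y\le-\eta\left(\frac{1-\epsilon}{3}-\frac{\epsilon M}{2}\right)\le-\frac\eta4,\qquad \E\,(xI)\le1 .
\]
The second bound says that $x=1$ is rare in bright pulses, which is why the fluctuations are small. Our window obeys $Ih\le1.2\Lambda$, $|h'|\le2.31/\Lambda$ and $I|h'|\le5$. Hence $|xI(h-h')|$ is at most $1.3\Lambda$, and also at most $1.05\,xI$. Its mean square is at most $1.365\Lambda$, and so $\E\,y^2\le(\sqrt{1.365\Lambda}+1)^2\le1.72\Lambda$.

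We combine $T$ runs in a test supermartingale \cite{Zhan11}. With $\theta=\eta/(16\Lambda)$, so that $\theta|y|\le0.0825$, entanglement is declared if $\prod_{i=1}^T(1-\theta y_i)\ge1/\delta$. Suppose the source emits in each run a separable state, which may depend on the past and have any energy. The product then has mean at most 1, and by Markov's inequality a false declaration has probability at most $\delta$. For $\rho$, on the other hand,
\[
\E\,\frac1{1-\theta y}\le1+\theta\,\E\,y+1.09\,\theta^2\,\E\,y^2\le1-\frac{\eta^2}{128\Lambda}.
\]
Markov's inequality, applied to the inverse product, bounds the probability of failure by $\delta^{-1}e^{-T\eta^2/128\Lambda}$. Both errors are at most $\delta$ once
\begin{equation}
T\ge\frac{256\,\Lambda}{\eta^2}\ln\frac1\delta\simeq\frac{256\,M}{\eta}\ln\frac1\delta .
\label{upper}
\end{equation}
We have not optimized the constant.

This scaling cannot be improved. Consider any test that accepts $\rho_{\rm id}$ with probability at least $1-\delta$, and every separable state with probability at most $\delta<1/2$. Even if it acts jointly on all triggers and fields, it needs
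\begin{equation}
T\ge\ell\,\ln\frac{1-\delta}{\delta}.
\label{lowall}
\end{equation}
If $\eta\le1/2$ and the runs are measured one at a time by local operations and classical communication, possibly adaptively, it needs
\begin{equation}
T\ge\frac{\ell}{9\eta}\,(1-2\delta)\ln\frac{1-\delta}{\delta}.
\label{lowloc}
\end{equation}
Since $\ell=(1-\eta)(M-1)/4$, Eq.~(\ref{lowall}) matches Eq.~(\ref{upper}) in its dependence on $M$. For $\delta\le1/4$, Eq.~(\ref{lowloc}) matches it in $M$, $\eta$ and $\delta$ up to a universal constant.

Both bounds come from the state
\[
\rho_{\rm sep}=\frac{\ell\,\rho_{\rm id}+\frac12\otimes\tau}{\ell+1},
\]
which has $\cV=1/3$ and is separable by Eq.~(\ref{ent}). From $\rho_{\rm sep}^{\otimes T}\ge(1+1/\ell)^{-T}\rho_{\rm id}^{\otimes T}$ we get $\delta\ge e^{-T/\ell}(1-\delta)$, which is Eq.~(\ref{lowall}).

A local measurement on one run can be refined to have product effects $\ket{u_k}\bra{u_k}\otimes B_k$, with sums read as integrals for continuous outcomes. Put $P_0(k)=\frac12\tr\tau B_k$, and let $\omega_k$ be the normalized state $\tau^{1/2}B_k\tau^{1/2}/\tr\tau B_k$. Then $\sum_kP_0(k)\omega_k=\tau$. Let $\phi$ be the polarization orthogonal to $u_k$, let $c_\phi=\phi_H^*c_H+\phi_V^*c_V$, and put $\nu_k=\tr\omega_kc_\phi^\dagger c_\phi$. By Eq.~(\ref{form}) the two states give the distributions $P_{\rm id}=P_0\nu/\ell$ and $P_{\rm sep}=P_0(\nu+1)/(\ell+1)$. In particular $\sum_kP_0\nu=\ell$. Their relative entropy is at most
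\begin{equation}
\sum_k\frac{P_{\rm id}^2}{P_{\rm sep}}-1=\frac{\ell+1}{\ell^2}\sum_k\frac{P_0(k)}{\nu_k+1}-\frac1{\ell^2}.
\label{chi}
\end{equation}
The operator $D=c_H-c_V^\dagger$ commutes with its adjoint. Thus $Q=\phi_HD^\dagger-\phi_VD$ obeys $Q^\dagger Q=QQ^\dagger\le2D^\dagger D$, and also $[c_\phi,Q]=1$. The Cauchy-Schwarz inequality, applied to both terms of this commutator, gives $1\le8(\nu_k+1)\tr\omega_kD^\dagger D$. The sum on the right of Eq.~(\ref{chi}) is therefore at most $8\tr\tau D^\dagger D$. By Eq.~(\ref{key}),
\begin{align*}
\tr\tau D^\dagger D&=1+2\ell-2(1-\eta)\sqrt{\bar m(\bar m+1)}\\
&=\eta+(1-\eta)e^{-2g}.
\end{align*}
For $\Lambda\ge50$ and $\eta\le1/2$ we have $\ell\ge47/4$ and $e^{-2g}\le1/(4\bar m)\le\eta/47$. The relative entropy per run is then at most $9\eta/\ell$. By the chain rule it is at most $9\eta T/\ell$ for the whole record, whereas a decision with errors $\delta$ requires at least $(1-2\delta)\ln[(1-\delta)/\delta]$. This proves Eq.~(\ref{lowloc}).

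In summary, the amplified photon has the same thresholds for entanglement, steering and filtered CHSH violation as a two-qubit Werner state of visibility $\cV$, whatever the number of clones. With ideal injection, loss after the amplifier lowers the probability of recovering the qubit but not the attainable fidelity. The entanglement of bright pulses can be certified by heterodyne detection in a number of runs linear in $M$, and no method scales better. Three questions remain open: steering by measurements with more than two outcomes for $1/3<\cV\le1/2$, Bell inequalities other than CHSH for $\cV\le1/\sqrt2$, and an optical implementation of the filter (\ref{filter}).

\end{document}
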